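\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,theorem}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks[2]

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newenvironment{proof}[1]{\begin{trivlist}\item[]{\em Proof of #1:}}{\hfill$\Box$\end{trivlist}}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tr}{\operatorname{tr}}

\title{The Shape of the Low Level Sets of the First Eigenfunction of Schr\"odinger Operators with Convex Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

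\begin{document}
\maketitle

\begin{abstract}
\noindent Let $u$ be the first Dirichlet eigenfunction, with maximum $1$, of a Schr\"odinger operator with an arbitrary convex potential on a convex domain in $\R^n$. We define a convex function $W$ from first eigenvalues alone and prove that $\frac14W-\frac58n\leq\log(1/u)\leq W+\frac12n$ at every point. The constant $\frac14$ is optimal. This determines all superlevel sets below the level $e^{-6n}$ up to a dilation by $8$, in every dimension. We then describe the intermediate and low superlevel sets by $n$ Agmon distances built from cross-sections, with constants that stay bounded as the level tends to $0$. At intermediate levels in the plane this recovers a theorem of Beck.
\end{abstract}

\section{Introduction}

This paper concerns the first Dirichlet eigenfunction of the operator
\[
\mathcal{L}=-\Delta+V(x)
\]
on a domain $\Om\subset\R^n$, $n\geq1$, under the following assumptions.

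\begin{defn}[The Domain $\Om$ And The Potential $V$]\label{def:V}
The set $\Om$ is non-empty, open and convex. The function $V:\Om\to\R$ is convex and has bounded sublevel sets. We set $V=+\infty$ outside $\Om$.
\end{defn}

When $\Om$ is bounded, every convex potential is allowed. Let $\la$ be the first eigenvalue and $u$ the positive first eigenfunction with $\max u=1$. It belongs to $C^2(\Om)$ and tends to zero at $\pa\Om$ and at infinity. By a theorem of Brascamp and Lieb \cite{BL} it is log concave, so the sets
\[
U_t=\{x\in\Om:u(x)\geq e^{-t}\},\qquad t>0,
\]
are convex. We want to find their shape, with constants independent of $\Om$, $V$ and, for $t\geq1$, of $t$.

For the Laplacian on a planar domain, the shape of $U_t$ for $t$ comparable to $1$ follows from the work of Jerison \cite{J} and Grieser and Jerison \cite{GJ}. The closest result to ours is due to Beck \cite{B1}. For $n=2$ and $V^{-1/2}$ concave, he constructs an orientation and two lengths $L_1,L_2$, and shows that $\{u\geq c\}$ is comparable to an ellipse with these axes when $c_1<c<1-c_1$. His constants depend on $c_1$. As he points out, the statement fails as $c\to0$, since the superlevel sets then fill out $\Om$. For $V=0$, he later treated the levels $c\to1$ in the plane \cite{B2}, and bounded the axes of $\{u\geq\frac12\}$ from below in all dimensions \cite{B3}.

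For large $t$, log concavity only says that $U_t$ lies between $U_1$ and a dilate of $U_1$ by the factor $t$. Agmon's estimates \cite{Ag} bound $u$ from above in terms of the metric $(V-\la)_+\ud x^2$, and Carmona and Simon \cite{CS} proved lower bounds that match at infinity for suitable fixed potentials. This metric cannot give uniform two-sided bounds. It vanishes when $V=0$, although the eigenfunction of a long triangle is exponentially small on most of the triangle. We replace it by a function that measures, on every scale, the energy needed to hold the particle near a given point.

\begin{defn}[The Function $W$]\label{def:W}
For $x\in\R^n$ and $s>0$, let $\La(x,s)$ be the first Dirichlet eigenvalue of $-\Delta_y+V(y)+s^2|y-x|^2$ on $\Om$, and let $\La_*(s)=\min_x\La(x,s)$. For $x\in\Om$ set
\[
W(x)=\int_0^\infty\big(\La(x,s)-\La_*(s)\big)\frac{\ud s}{s^2}.
\]
\end{defn}

We will see that $W$ is finite and convex. Our first theorem is a pointwise estimate, valid up to the boundary, with no unspecified constants.

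\begin{thm}\label{thm:point}
Let $\Om$ and $V$ be as in Definition \ref{def:V}. Then for every $x\in\Om$,
\begin{equation}\label{eqn:main}
\tfrac14W(x)-\tfrac58n\ \leq\ \log\frac1{u(x)}\ \leq\ W(x)+\tfrac12n.
\end{equation}
\end{thm}

\begin{cor}\label{cor:free}
Let $x_*\in\Om$ be any point with $W(x_*)\leq\frac52n$, for example a maximum point of $u$. For $t\geq6n$, the convex set $T=\{x\in\Om:W(x)\leq t-\frac12n\}$ satisfies
\[
T\subset U_t\subset x_*+8(T-x_*).
\]
\end{cor}

\begin{rem}
On the left of \eqref{eqn:main}, the constant $\frac14$ is optimal and the additive term has the optimal order in $n$. The best coefficient of $W$ on the right lies in $[1/\pi,1]$, and we do not determine it. See Lemma \ref{lem:sharp}. No ellipsoid can play the role of $T$ with a factor independent of $n$, as one sees by taking $\Om$ to be a cube and letting $t\to\infty$.
\end{rem}

If we allow constants to depend on $n$, the level sets can be described using only lower dimensional operators. In the plane these are ordinary differential operators. We first iterate the construction of \cite{B1}.

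\begin{defn}[The Parameters $L_1,\ldots,L_n$]\label{def:L}
Set $F_0=\{0\}$, $V_0=V$ and $\mu_0=\inf V$. For $k=1,\ldots,n$, let $L_k>0$ be the number for which
\[
\Sigma_k=\{z\in F_{k-1}^\perp:V_{k-1}(z)\leq\mu_{k-1}+L_k^{-2}\}
\]
has inner radius $L_k$ in $F_{k-1}^\perp$. Let $e_k\in F_{k-1}^\perp$ be a unit direction in which $\Sigma_k$ has least width, and let $F_k=F_{k-1}+\R e_k$. Define $V_k(x)$ to be the first Dirichlet eigenvalue of $-\Delta+V$ on the $k$-dimensional cross-section $\Om\cap(x+F_k)$, or $+\infty$ if this is empty. Finally, let $\mu_k=\inf V_k$.
\end{defn}

We use the coordinates $x_k=x\cdot e_k$. Thus $V_k$ depends only on $x_{k+1},\ldots,x_n$, and $\mu_n=\la$.

\begin{defn}[The Sets $D_t$]\label{def:D}
Given a constant $K$, let
\[
P_k=\big(V_{k-1}-\mu_{k-1}-KL_k^{-2}\big)_+,\qquad d_k(x)=\inf_\gamma\int_\gamma\sqrt{P_k}\,|\mathrm{d}\gamma|.
\]
Here $\gamma$ runs over the Lipschitz paths in the projection of $\Om$ to $F_{k-1}^\perp$ that join the projection of $x$ to $\{P_k=0\}$. We set $d=d_1+\cdots+d_n$ and $D_t=\{x\in\Om:d(x)\leq t\}$.
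\end{defn}

\begin{thm}\label{thm:shape}
There are constants $K$ and $C$, depending only on $n$, with the following property. Let $\Om$ and $V$ be as in Definition \ref{def:V}. The sets $D_t$ are convex, and for a suitable choice of origin,
\begin{equation}\label{eqn:shape}
U_t\subset CD_t\qquad\text{and}\qquad\tfrac12D_t\subset U_{Ct}\qquad\text{for all }t\geq1.
\end{equation}
In particular, $U_t$ lies in $CD_t$ and contains a translate of $(2C)^{-1}D_t$. Moreover,
\[
\prod_{k=1}^n[-C^{-1}L_k,C^{-1}L_k]\subset D_1\subset\prod_{k=1}^n[-CL_k,CL_k].
\]
\end{thm}

For $n=2$, the orientation and the lengths $L_1,L_2$ are those of \cite{B1}, up to absolute factors in the lengths. Since $U_t$ contains a translate of $tU_1$ for $t\leq1$, Beck's theorem is the case $t=1$. Like that theorem, ours gives no uniform information as the level tends to $1$.

\begin{rem}
Both the eccentricity and the orientation of $D_t$ can change with $t$. For $V=0$ on a right triangle with legs $1$ and $N\gg1$, the set $D_t$ is comparable to a rectangle with sides $1$ and $\min\{N,N^{1/3}t^{2/3}\}$. For $V=|x_1|$ on $\R\times(-N,N)$ the sides are $t^{2/3}$ and $N$, so the long axis turns through a right angle as $t$ passes $N^{3/2}$.
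\end{rem}

The paper is organised as follows. Section \ref{sec:L} gives the basic properties of $L_k$ and $W$, and tests the constants in \eqref{eqn:main}.

Section \ref{sec:la} bounds eigenvalues from above by eigenvalues of cross-sections. We interpolate between finitely many cross-sectional eigenfunctions by infimal convolution, a device known from Brunn--Minkowski inequalities for eigenvalues \cite{Co}, \cite{CFLS}.

Section \ref{sec:point} proves Theorem \ref{thm:point}. The upper bound on $u$ uses the inverse logarithmic Sobolev inequality of Artstein-Avidan, Klartag, Sch\"utt and Werner \cite{AKSW}. For the lower bound we let $s$ run from $0$ to $\infty$ and estimate the growth of a relative entropy by the speed of the corresponding curve of measures, in the manner of Otto and Villani \cite{OV}. The speed is controlled by a second order analogue of the improved Poincar\'e inequality of Cordero-Erausquin, Fradelizi and Maurey \cite{CFM}.

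Section \ref{sec:shape} combines these results to prove Theorem \ref{thm:shape}. Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $n$.

\section{The Parameters $L_k$ And The Function $W$}\label{sec:L}

We need the following results of Brascamp and Lieb.

\begin{thm}[\cite{BL}, Section 6]\label{thm:BL}
Let $\Om$ and $V$ be as in Definition \ref{def:V}.
\begin{enumerate}
\item[(a)] If $s\geq0$ and $V-s^2|x|^2$ is convex, then $-\log u-\frac s2|x|^2$ is convex.
\item[(b)] For a subspace $F$, the first Dirichlet eigenvalue of $-\Delta+V$ on $\Om\cap(x+F)$ is convex in $x$.
\end{enumerate}
\end{thm}

Part (b) is usually stated for a potential that is the same on all cross-sections, but the proof only uses joint convexity. It also follows from \eqref{eqn:cacc} and \eqref{eqn:sub} below, whose proofs do not use it.

By (b), each $V_k$ is convex. It is finite on the projection of $\Om$ to $F_k^\perp$ and has bounded sublevel sets there. The inner radius of $\{V_{k-1}\leq\mu_{k-1}+\eps\}$ is therefore a positive, non-decreasing, concave function of $\eps>0$, and so $L_k$ exists and is unique. Applying (b) to $V(y)+s^2|y-x|^2$ on $\Om\times\R^n$ shows that $\La(\cdot,s)$, and hence $W$, is convex.

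Write $\Q(f)=\int|\nabla f|^2+Vf^2$ for the Dirichlet form on $\Om$ or on any of its cross-sections. Suppose the directions of the cross-section include $F_k$, and let $\nabla''$ be the part of the gradient orthogonal to $F_k$. Then Fubini's theorem gives
\begin{equation}\label{eqn:slice}
\Q(f)\geq\int|\nabla''f|^2+V_kf^2.
\end{equation}
In particular $\mu_0\leq\mu_1\leq\cdots\leq\mu_n$. The first eigenvalue of $-\Delta+s^2|z|^2$ on $\R^m$ is $ms$, so \eqref{eqn:slice} also gives
\begin{equation}\label{eqn:base}
\La_*(s)\geq\mu_k+(n-k)s,\qquad0\leq k\leq n.
\end{equation}

\begin{lem}\label{lem:growth}
The origin can be chosen so that, for all $x$ and $k$,
\begin{equation}\label{eqn:growth}
|x_k|\leq CL_k\big(1+L_k^2(V_{k-1}(x)-\mu_{k-1})\big).
\end{equation}
\end{lem}
\begin{proof}{Lemma \ref{lem:growth}}
By John's theorem \cite{Jo}, the least width of a convex set is comparable to its inner radius. We may thus translate each coordinate so that $|x_k|\leq CL_k$ on $\Sigma_k$. Take $q$ with $V_{k-1}(q)\leq\mu_{k-1}+\frac12L_k^{-2}$, and let $\theta^{-1}=2+2L_k^2(V_{k-1}(x)-\mu_{k-1})$. By convexity, both $q$ and $q+\theta(x-q)$ project into $\Sigma_k$. This gives \eqref{eqn:growth}.
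\end{proof}

\begin{lem}\label{lem:chi}
Let $s\geq0$, and let $B\subset\R^m$ be the ball of radius $r$ about $0$. There is a radial Lipschitz function $\chi$, vanishing outside $B$, with $\int\chi^2=1$ and
\[
\int|\nabla\chi|^2+s^2|z|^2\chi^2\leq ms+C_mr^{-2}.
\]
\end{lem}
\begin{proof}{Lemma \ref{lem:chi}}
Let $\chi_0$ be the first Dirichlet eigenfunction of $B$, with eigenvalue $C_mr^{-2}$, and let $\chi$ be a multiple of $\chi_0e^{-s|z|^2/2}$. Then
\[
(-\Delta+s^2|z|^2)\chi=\big(ms+C_mr^{-2}+2s\,z\cdot\nabla\chi_0/\chi_0\big)\chi,
\]
and $z\cdot\nabla\chi_0\leq0$.
\end{proof}

Let $\psi=u/\|u\|_{L^2}$, and suppose $\overline{B(x,r)}\subset\Om$. Using $\psi$ and $\chi(\cdot-x)$ as test functions, we obtain
\begin{align}
\la\leq\La_*(s)&\leq\La(x,s)\leq\la+s^2\int|y-x|^2\psi^2\ud y,\label{eqn:small}\\
\mu_0+ns\leq\La_*(s)&\leq\La(x,s)\leq ns+\sup_{B(x,r)}V+Cr^{-2}.\label{eqn:large}
\end{align}
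Hence $W$ is finite on $\Om$. Next let $\psi_s$ be the $L^2$-normalised positive eigenfunction for $\La(x,s)$, and let $b(s)=\int(y-x)\psi_s^2\ud y$. Using $\psi_s$ as a test function for $\La(x+b(s),s)$ gives
\begin{equation}\label{eqn:bary}
s^2|b(s)|^2\leq\La(x,s)-\La_*(s).
\end{equation}

\begin{lem}\label{lem:sharp}
For any $n$, and whatever the additive constants, the coefficient $\frac14$ in \eqref{eqn:main} cannot be increased, and the coefficient of $W$ on the right cannot be less than $1/\pi$. The term $\frac58n$ cannot be replaced by $o(n)$.
\end{lem}
\begin{proof}{Lemma \ref{lem:sharp}}
Both $W$ and $\log u$ are additive when we take products of domains and add the potentials. So it suffices to give examples with $n=1$.

For $V=y^2$ on $\R$ we have $\La(x,s)=\sqrt{1+s^2}+s^2x^2/(1+s^2)$. Thus $W=\frac\pi2x^2=\pi\log(1/u)$.

For $V=0$ on $(0,1)$ we have $\La_*(s)\leq s+C$ and $\La(x,s)\geq s\,g(x\sqrt s)$. Here $g(a)$ is the first Dirichlet eigenvalue of $-\pa_y^2+(y-a)^2$ on $(0,\infty)$, which is continuous with $g(0)=3$. Given $\delta>0$, it follows that $\La-\La_*\geq(2-\delta)s$ for $C_\delta\leq s\leq c_\delta x^{-2}$. As $x\to0$ we get $W(x)\geq(4-o(1))\log(1/x)$, while $u=\sin\pi x$.

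For $V=y$ on $(0,\infty)$, $u$ is a multiple of $\mathrm{Ai}(y-\la)$ with $\la=2.338\ldots$. Its maximum is at $x_0=1.319\ldots$, whereas the barycentre of $\psi^2$ is $\frac23\la\neq x_0$ by the virial identity. So $b(s)$ has a non-zero limit as $s\to0$, and $W(x_0)>0$ by \eqref{eqn:bary}. In the $n$-fold product, $W=nW(x_0)$ at the point where $u=1$.
\end{proof}

We close this section with a standard property of log concave functions.

\begin{lem}\label{lem:lc}
Let $\phi$ be log concave on $\R^m$, $m\leq n$, with $\max\phi=1$ and $0<\int\phi^2<\infty$. Let $U=\{\phi\geq e^{-1}\}$ and let $\ell$ be affine. Then for $q=0,1,2$,
\[
c|U|\sup_U|\ell|^q\leq\int|\ell|^q\phi^2\leq C|U|\sup_U|\ell|^q.
\]
\end{lem}
\begin{proof}{Lemma \ref{lem:lc}}
If $\phi(x_0)=1$, then $\{\phi\geq e^{-j}\}\subset x_0+j(U-x_0)$ for $j\geq1$. Summing over $j$ gives the upper bound. For the lower bound, shrink $U$ by the factor $\frac14$ about a point of $\overline U$ where $|\ell|$ is largest. On the resulting set, $|\ell|\geq\frac12\sup_U|\ell|$.
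\end{proof}

\section{The Bounds On The First Eigenvalues}\label{sec:la}

The next proposition is a converse to \eqref{eqn:slice}. It holds for any origin for which \eqref{eqn:growth} is valid. We write points as $(y,z)$, with $y\in F_k$ and $z\in F_k^\perp$.

\begin{prop}\label{prop:test}
Let $0\leq k<n$. Let $G$ be an affine subspace of $F_k^\perp$ of dimension $m\geq1$, and let $B\subset G$ be an open ball with centre $\bar z$ and radius $r$. Suppose that
\[
V_k\leq M\ \text{ on }B,\qquad M\leq\mu_{j-1}+\kappa L_j^{-2}\ \text{ for }1\leq j\leq k.
\]
Then for each $s\geq0$ there is an $L^2$-normalised $f$ in the form domain of $\Om\cap(F_k+G)$ such that $\int f^2\ud y$ is radial about $\bar z$, and
\[
\Q(f)+s^2\int|z-\bar z|^2f^2\leq M+ms+Cr^{-2},\qquad\int y_j^2f^2\leq CL_j^2\quad(1\leq j\leq k).
\]
Here $C$ depends only on $n$ and $\kappa$.
\end{prop}

\begin{proof}{Proposition \ref{prop:test}}
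For $k=0$ this is Lemma \ref{lem:chi}, so let $k\geq1$.

\emph{Step 1: Estimates for subsolutions.} Fix $z$ and write $\Om_z=\{y:(y,z)\in\Om\}$. Let $\phi(y)$ be log concave with maximum $1$. Assume that $\phi$ is positive and locally $C^{1,1}$ on an open convex set $\omega\subset\Om_z$, that it vanishes elsewhere, that the sets $\{\phi\geq\delta\}$ are compact for $\delta>0$, and that
\[
-\Delta_y\phi+V\phi\leq M\phi\quad\text{almost everywhere in }\omega.
\]
Let $g$ be affine and $\phi_\delta=(\phi-\delta)_+$. Multiplying by $g^2\phi_\delta$ and integrating by parts gives
\[
\int|\nabla(g\phi_\delta)|^2+(V-M)g^2\phi\phi_\delta\leq\int|\nabla g|^2\phi_\delta^2.
\]
Since $V$ is bounded below and $\phi$ decays exponentially, we can let $\delta\to0$. We find that $g\phi$ is in the form domain, with
\begin{equation}\label{eqn:cacc}
\Q(g\phi)\leq M\int g^2\phi^2+\int|\nabla g|^2\phi^2.
\end{equation}
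By \eqref{eqn:slice}, it follows that for $j\leq k$,
\[
\int|\pa_j(g\phi)|^2+(V_{j-1}-\mu_{j-1})g^2\phi^2\leq\kappa L_j^{-2}\int g^2\phi^2+\int|\nabla g|^2\phi^2.
\]
Take $g=1$. This bounds $\int|\pa_j\phi|^2$, and together with \eqref{eqn:growth} it gives $\int|y_j|\phi^2\leq CL_j\int\phi^2$. By Lemma \ref{lem:lc},
\begin{equation}\label{eqn:mom}
\int y_j^2\phi^2\leq CL_j^2\int\phi^2,\qquad|y_j|\leq CL_j\ \text{ wherever }\phi(y)=1.
\end{equation}
Now take $g=y_j$. Combining the two choices of $g$, we get
\begin{equation}\label{eqn:dil}
\int(y_j^2+L_j^2)|\pa_j\phi|^2\leq C\int\phi^2.
\end{equation}

\emph{Step 2: A family of subsolutions.} Let $z^0,\ldots,z^m\in B$ be the vertices of a regular simplex with centre $\bar z$ and circumradius $r/2$. Let $e^{-w_i}$ be the first eigenfunction on $\Om_{z^i}$, with its maximum $1$ attained at $\bar y^i$. For $z=\sum\theta_iz^i$ in the simplex, with barycentric coordinates $\theta_i$, define
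\[
\Phi(y,z)=\inf\Big\{\sum\theta_iw_i(y^i):\sum\theta_iy^i=y\Big\}\geq0.
\]
This is the convex envelope of the functions $w_i$, placed on their cross-sections. So it is jointly convex in $(y,z)$.

Let $z$ be interior to the simplex. Then $\Phi(\cdot,z)$ is finite on $\omega=\sum\theta_i\Om_{z^i}\subset\Om_z$ and has minimum $0$. The $w_i$ have compact sublevel sets, so the same is true of $\Phi(\cdot,z)$, and the infimum is attained. At a minimising configuration all the gradients $\nabla w_i(y^i)$ are equal, and
\[
\Phi(y+h,z)\leq\sum\theta_iw_i(y^i+h),
\]
with equality at $h=0$. Thus the convex function $\Phi(\cdot,z)$ is touched from above at every point by a $C^2$ function, with locally uniform bounds. It is therefore locally $C^{1,1}$, with $\nabla_y\Phi=\nabla w_i(y^i)$ and $\Delta_y\Phi\leq\sum\theta_i\Delta w_i(y^i)$ almost everywhere. The eigenvalue equations read $\Delta w_i-|\nabla w_i|^2+V(\cdot,z^i)=V_k(z^i)$. By the convexity of $V$, we deduce
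\begin{equation}\label{eqn:sub}
\Delta_y\Phi-|\nabla_y\Phi|^2+V\leq\sum\theta_iV_k(z^i)\leq M.
\end{equation}
So Step 1 applies to $\phi=e^{-\Phi(\cdot,z)}$. It also applies to each $e^{-w_i}$, which gives $|\bar y^i_j|\leq CL_j$.

\emph{Step 3: The derivative in $z$.} Since $\Phi(\bar y^i,z^i)=0\leq\Phi(y,z)$, joint convexity gives
\[
\nabla_z\Phi\cdot(z^i-z)\leq\nabla_y\Phi\cdot(y-\bar y^i)
\]
almost everywhere. If $|z-\bar z|\leq cr$, the convex hull of the vectors $z^i-z$ contains the ball of radius $cr$ about $0$. For these $z$,
\[
|\nabla_z\Phi|\leq Cr^{-1}\sum_{j\leq k}(|y_j|+L_j)|\pa_j\Phi|,
\]
and \eqref{eqn:dil} yields $\int|\nabla_z\phi|^2\ud y\leq Cr^{-2}\int\phi^2\ud y$.

The norm $\|\phi(\cdot,z)\|_{L^2}$ is positive and log concave in $z$ by Pr\'ekopa's theorem, so it is locally Lipschitz. Let $\tilde\phi=\phi/\|\phi(\cdot,z)\|_{L^2}$. Then $\nabla_z\tilde\phi$ is the component of $\nabla_z\phi/\|\phi(\cdot,z)\|_{L^2}$ orthogonal to $\tilde\phi$, and so
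\[
\int\tilde\phi\,\nabla_z\tilde\phi\ud y=0,\qquad\int|\nabla_z\tilde\phi|^2\ud y\leq Cr^{-2}.
\]
Take $f=\chi(z-\bar z)\tilde\phi(y,z)$, with $\chi$ from Lemma \ref{lem:chi} for the radius $cr$. Replacing $\phi$ by $\phi_\delta$ approximates $f$ by compactly supported functions, so $f$ is in the form domain. By \eqref{eqn:cacc} with $g=1$,
\[
\Q(f)\leq M+\int|\nabla\chi|^2+Cr^{-2}.
\]
Lemma \ref{lem:chi} and \eqref{eqn:mom} now give the two stated bounds.
\end{proof}

\begin{prop}\label{prop:order}
We have $L_j\leq CL_k$ for $j\leq k$, and $\mu_{k-1}\leq\la\leq\mu_{k-1}+CL_k^{-2}$ for every $k$.
\end{prop}
\begin{proof}{Proposition \ref{prop:order}}
It suffices to show, by induction on $k$, that $\mu_k\leq\mu_{k-1}+CL_k^{-2}$ and, if $k<n$, that $L_{k+1}\geq cL_k$. Assume this for all smaller indices. Then $M=\mu_{k-1}+L_k^{-2}$ satisfies $M\leq\mu_{j-1}+CL_j^{-2}$ for $j<k$.

The set $\Sigma_k$ contains a ball of radius $L_k$. So for all $\zeta$ in some ball of radius $L_k/2$ in $F_k^\perp$, the line $G=\zeta+\R e_k$ meets $\Sigma_k$ in an interval of length at least $L_k$. Proposition \ref{prop:test}, with $k-1$ in place of $k$ and $s=0$, gives $V_k(\zeta)\leq\mu_{k-1}+CL_k^{-2}$ for these $\zeta$. This bounds $\mu_k$. If $k<n$, it also shows that $\{V_k\leq\mu_k+CL_k^{-2}\}$ has inner radius at least $L_k/2$, and hence $L_{k+1}\geq cL_k$.
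\end{proof}

\begin{prop}\label{prop:box}
There is a box $R=p+\prod_j[-cL_j,cL_j]\subset\Om$ on which $V_{k-1}\leq\mu_{k-1}+CL_k^{-2}$ for every $k$.
\end{prop}
\begin{proof}{Proposition \ref{prop:box}}
For $k=n,\ldots,1$ we construct a box $R_k\subset F_{k-1}^\perp$, with sides at least $cL_k,\ldots,cL_n$, on which $V_{j-1}\leq\mu_{j-1}+CL_j^{-2}$ for all $j\geq k$. Let $R_n$ be the middle half of $\Sigma_n$.

Suppose $R_{k+1}$ has been found, and let $q$ be its centre. By Proposition \ref{prop:order}, $V_k\leq\mu_{k-1}+C_1L_k^{-2}$ on $R_{k+1}$. For $\zeta\in R_{k+1}$, let $f$ be the $L^2$-normalised first eigenfunction on $\Om\cap(\zeta+F_k)$, and let $h(x_k)=\int f^2\ud x_1\cdots\ud x_{k-1}$. By \eqref{eqn:slice},
\[
\int|\pa_kf|^2+\int\big(V_{k-1}(x_k,\zeta)-\mu_{k-1}\big)h(x_k)\ud x_k\leq C_1L_k^{-2}.
\]
The first term gives $\sup h\leq\|f\|_{L^2}\|\pa_kf\|_{L^2}\leq CL_k^{-1}$. The second shows that the interval
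\[
I(\zeta)=\{x_k:V_{k-1}(x_k,\zeta)\leq\mu_{k-1}+2C_1L_k^{-2}\}
\]
carries at least half of the mass of $h$. So $I(\zeta)$ has length at least $cL_k$, and it lies in $[-CL_k,CL_k]$ by \eqref{eqn:growth}. By convexity,
\[
I(q+\theta(\zeta-q))\supset(1-\theta)I(q)+\theta I(\zeta).
\]
For a small $\theta=\theta(n)$, the right hand side contains the middle half of $I(q)$ for every $\zeta\in R_{k+1}$. We take $R_k$ to be the product of this middle half with $q+\theta(R_{k+1}-q)$.
\end{proof}

\section{Pointwise Bounds For The First Eigenfunction $u(x)$}\label{sec:point}

In this section we prove Theorem \ref{thm:point}. The results of Section \ref{sec:la} are not needed here.

\subsection{Reduction To Smooth Potentials}

Call $V$ \emph{regular} if $\Om=\R^n$, $V$ is smooth, its derivatives of order two and higher are bounded, and $\nabla^2V\geq2\eps^2I$ for some $\eps>0$.

\begin{lem}\label{lem:approx}
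If Theorem \ref{thm:point} holds for regular potentials, then it holds in general.
\end{lem}
\begin{proof}{Lemma \ref{lem:approx}}
In this proof constants may depend on $\Om$, $V$ and $x$. By Definition \ref{def:V}, $V(y)\geq c|y|-C$. Mollify the convex Lipschitz function $\inf_{z\in\Om}(V(z)+j|y-z|)$ at scale $j^{-2}$ and add $|y|^2/j$. This gives regular potentials $V^j$ that converge to $V$ locally uniformly in $\Om$. For large $j$ they satisfy
\[
V^j\geq c|y|-C,\qquad V^j\geq j\operatorname{dist}(y,\Om)-C.
\]
We mark all quantities belonging to $V^j$ with a superscript $j$.

An $L^2$-normalised sequence $f_j$ with $\Q^j(f_j)$ bounded is precompact in $L^2$. If $f_j\to f$, then $f$ vanishes outside the convex set $\Om$, so $f\in H^1_0(\Om)$, and $\Q(f)\leq\liminf\Q^j(f_j)$. Also $\Q^j(f)\to\Q(f)$ for $f\in C_c^\infty(\Om)$. It follows that $\la^j\to\la$ and $\psi^j\to\psi$ in $L^2$, and in the same way $\La^j(x,s)\to\La(x,s)$. The functions $\La^j(\cdot,s)$ are convex and tend to infinity uniformly in $j$, so $\La^j_*(s)\to\La_*(s)$.

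The first moments of $(\psi^j)^2$ are bounded, and by Lemma \ref{lem:lc} so are the second moments. Thus \eqref{eqn:small} and \eqref{eqn:large} give $\La^j(x,s)-\La^j_*(s)\leq C\min\{s^2,1\}$. By dominated convergence, $W^j(x)\to W(x)$.

Along a subsequence, the concave functions $\log\psi^j$ converge almost everywhere in $\Om$, and hence locally uniformly. It remains to check that $\limsup\max\psi^j\leq\max\psi$. Take a ball $B$ on which $\psi^j\geq c$, and let $0<\theta<1$. By log concavity, $\psi^j\geq c^\theta(\max\psi^j)^{1-\theta}$ on a translate of $\theta B$. Convergence in $L^2$ forces $\limsup c^\theta(\max\psi^j)^{1-\theta}\leq\max\psi$, and we let $\theta\to0$. Therefore $u^j(x)\to u(x)$, and \eqref{eqn:main} passes to the limit.
\end{proof}

For the rest of the section $V$ is regular. By \eqref{eqn:small} and \eqref{eqn:large}, the limit
\[
J(x)=\lim_{S\to\infty}\left(\int_0^S\frac{\La(x,s)-\la}{s^2}\ud s-n\log\frac S\pi\right)
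\]
exists. Define $J_*$ in the same way with $\La_*$ in place of $\La$, so that $W=J-J_*\geq0$.

\begin{prop}\label{prop:J}
For every $x\in\R^n$,
\begin{align}
J(x)&\leq-4\log\psi(x),\label{eqn:J1}\\
J_*&\geq-4\log\max\psi-\tfrac52n,\label{eqn:J2}\\
-4\log\psi(x)&\leq J(x)+3W(x)+2n.\label{eqn:J3}
\end{align}
\end{prop}

We first deduce the theorem and its corollary.

\begin{proof}{Theorem \ref{thm:point} and Corollary \ref{cor:free}}
Recall that $u=\psi/\max\psi$. Subtracting \eqref{eqn:J2} from \eqref{eqn:J1} gives $W\leq4\log(1/u)+\frac52n$. At a maximum point, \eqref{eqn:J1} gives $J_*\leq-4\log\max\psi$. Adding this to \eqref{eqn:J3} gives $4\log(1/u)\leq4W+2n$. With Lemma \ref{lem:approx}, this proves the theorem.

In the corollary, $T\subset U_t$ is immediate. If $x\in U_t$, then $W(x)\leq4t+\frac52n$. By convexity, $W(x_*+\frac18(x-x_*))\leq\frac12t+\frac52n$, which is at most $t-\frac12n$ for $t\geq6n$.
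\end{proof}

To prove Proposition \ref{prop:J}, we translate so that $x=0$. For $s\geq0$ write
\[
\psi_s=e^{-w_s},\qquad A_s=\nabla^2w_s,\qquad\G_s=\Delta-2\nabla w_s\cdot\nabla,\qquad\E_sf=\int f\psi_s^2\ud y,
\]
so that $\psi_0=\psi$. The eigenvalue equation and its first two derivatives are
\begin{gather}
\Delta w_s-|\nabla w_s|^2+V+s^2|y|^2=\La(0,s),\label{eqn:w}\\
\G_s\nabla w_s=-\nabla V-2s^2y,\qquad\G_sA_s=2A_s^2-\nabla^2V-2s^2I.\label{eqn:A}
\end{gather}
By Theorem \ref{thm:BL}(a), $A_s\geq\sqrt{s^2+\eps^2}\,I$. Hence $\psi_s$ has Gaussian decay, and the variance inequality \cite[Theorem 4.1]{BL} gives
\begin{equation}\label{eqn:poinc}
\E_s|\nabla f|^2\geq2s\,\E_s(f-\E_sf)^2.
\end{equation}

Let $\mathcal P$ be the class of smooth functions all of whose derivatives grow at most polynomially. Harnack's inequality and interior estimates on balls of radius $(1+|y|)^{-1}$ show that $w_s\in\mathcal P$. For $f,g\in\mathcal P$, integration by parts gives $\E_s(f\G_sg)=-\E_s(\nabla f\cdot\nabla g)$ and
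\begin{equation}\label{eqn:gs}
\Q(f\psi)-\la\int f^2\psi^2=\int|\nabla f|^2\psi^2.
\end{equation}
If $g\in\mathcal P$ has mean zero, then $-\G_sf=g$ has the mean zero solution $f=\int_0^\infty e^{\tau\G_s}g\ud\tau$, and $f\in\mathcal P$. Indeed, the uniform convexity of $w_s$ gives the standard bound $|\nabla e^{\tau\G_s}g|\leq e^{-2\eps\tau}e^{\tau\G_s}|\nabla g|$, and shows that the semigroup preserves polynomial bounds uniformly in $\tau$. Interior estimates then control the higher derivatives. All these bounds are locally uniform in $s\geq0$, which justifies the differentiations under the integral sign below.

\subsection{The Upper Bound On $u(x)$}

\begin{proof}{\eqref{eqn:J1}}
Let $Z(s)=\int e^{-s|y|^2}\psi^2$. Using $e^{-s|y|^2/2}\psi$ as a test function and applying \eqref{eqn:gs}, we get
\[
\La(0,s)-\la\leq\frac{2s^2}{Z(s)}\int|y|^2e^{-s|y|^2}\psi^2=-2s^2\frac{Z'(s)}{Z(s)}.
\]
So the integral in the definition of $J(0)$ is at most $-2\log Z(S)$. Finally, $(S/\pi)^{n/2}Z(S)\to\psi(0)^2$.
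\end{proof}

For \eqref{eqn:J2} we use the inverse logarithmic Sobolev inequality.

\begin{thm}[\cite{AKSW}, Theorem 1]\label{thm:AKSW}
Let $\rho$ be a positive, log concave, $C^2$ probability density on $\R^n$. If both integrands below are integrable, then
\[
\int\rho\log\det\nabla^2(-\log\rho)\leq2\int\rho\log\rho+n\log(2\pi e).
\]
\end{thm}

\begin{proof}{\eqref{eqn:J2}}
Write $A=A_0$, and let $\alpha_i(y)>0$ be its eigenvalues. We compare $w_0$ and $w_s$ at points where their gradients agree. Let $Y=(\nabla w_s)^{-1}\circ\nabla w_0$ and $N=A_s(Y)\geq sI$. The components of $Y$ lie in $\mathcal P$, and its Jacobian matrix is $N^{-1}A$. Subtract the equation for $w_0$ at $y$ from \eqref{eqn:w} at $Y(y)$. By the convexity of $V$,
\[
\La(0,s)-\la\geq\tr(N-A)+V(Y)-V(y)\geq\tr(N-A)+\nabla V(y)\cdot(Y-y).
\]
Since $\nabla V=-\G_0\nabla w_0$, integration by parts gives $\E_0[\nabla V\cdot(Y-y)]=\E_0\tr(AN^{-1}A-A)$. Hence
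\[
\La(0,s)-\la\geq\E_0\tr(N-2A+AN^{-1}A).
\]
In an orthonormal eigenbasis of $A$ we have $(N^{-1})_{ii}\geq1/N_{ii}$ and $N_{ii}\geq s$. So this trace is at least
\[
\sum_i\frac{(N_{ii}-\alpha_i)^2}{N_{ii}}\geq\sum_i\frac{(s-\alpha_i)_+^2}{s}.
\]
The expectation of the right hand side does not depend on which point was chosen as the origin. Therefore
\[
\La_*(s)-\la\geq s^{-1}\,\E_0\sum_i(s-\alpha_i)_+^2.
\]
For all $\alpha,S>0$, direct integration gives $\int_0^S(s-\alpha)_+^2s^{-3}\ud s\geq\log(S/\alpha)-\frac32$. Thus
\[
J_*\geq n\log\pi-\tfrac32n-\E_0\log\det A.
\]
Theorem \ref{thm:AKSW} with $\rho=\psi^2$ gives $\E_0\log\det A\leq4\log\max\psi+n\log(\pi e)$, and \eqref{eqn:J2} follows.
\end{proof}

\subsection{The Lower Bound On $u(x)$}

We now drop the subscript $s$ from $A$, $\G$ and $\E$. For a vector field $\xi$, write $\|\xi\|^2=\E|\xi|^2$ and $\tilde\xi=\xi-\E\xi$.

\begin{lem}\label{lem:key}
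If $s>0$ and $\xi$ has components in $\mathcal P$, then
\[
\|(-\G+2A)\xi\|^2\geq16s^2\|\tilde\xi\|^2+4s^2|\E\xi|^2.
\]
\end{lem}
\begin{proof}{Lemma \ref{lem:key}}
Since $\G$ is symmetric,
\[
\E\langle(\G A)\xi,\xi\rangle=\sum_{i,j}\E\big[A_{ij}\G(\xi_i\xi_j)\big]=2\E\langle A\xi,\G\xi\rangle+2\sum_k\E\langle A\pa_k\xi,\pa_k\xi\rangle.
\]
We use this and \eqref{eqn:A} to evaluate the cross term in $\|(-\G+2A)\xi\|^2$. The terms in $\|A\xi\|^2$ cancel, leaving
\[
\|(-\G+2A)\xi\|^2=\|\G\xi\|^2+4\sum_k\E\langle A\pa_k\xi,\pa_k\xi\rangle+2\E\langle\nabla^2V\xi,\xi\rangle+4s^2\|\xi\|^2.
\]
By \eqref{eqn:poinc}, $2s\|\tilde\xi\|^2\leq\sum_k\|\pa_k\xi\|^2\leq\|\G\xi\|\,\|\tilde\xi\|$. So the first term on the right is at least $4s^2\|\tilde\xi\|^2$. Since $A\geq sI$, the second is at least $8s^2\|\tilde\xi\|^2$. The third is non-negative, and the fourth equals $4s^2\|\tilde\xi\|^2+4s^2|\E\xi|^2$.
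\end{proof}

\begin{proof}{\eqref{eqn:J3}}
\emph{Step 1: The velocity of the measures $\psi_s^2\ud y$.} The function $|y|^2$ is form bounded with respect to $\mathcal L$, so $\psi_s$ depends analytically on $s$ \cite[Chapter VII]{Ka}. Let $\varphi=\pa_sw_s$. Differentiating the normalisation and \eqref{eqn:w} gives
\[
\E\varphi=0,\qquad-\G\varphi=2s\big(|y|^2-\E|y|^2\big).
\]
For $s>0$, let $\eta\in\mathcal P$ solve $-\G\eta=4s\varphi$, and put $v=\nabla\eta$. For any fixed $g\in\mathcal P$,
\begin{equation}\label{eqn:flow}
\frac{d}{ds}\E g=-2\E(\varphi g)=-\frac1{2s}\E(v\cdot\nabla g).
\end{equation}
Write
\[
b=\E y,\qquad a=\E v,\qquad\sigma=\|\tilde y\|^2,\qquad\beta=\E(\tilde v\cdot\tilde y).
\]
Then $2s\sigma\leq n$ by \eqref{eqn:poinc}. Applying \eqref{eqn:flow} to $y$ and $|y|^2$ gives
\begin{equation}\label{eqn:total}
(s\sigma)'=\sigma-\beta,\qquad(s|b|^2)'=|b|^2-a\cdot b.
\end{equation}

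\emph{Step 2: A bound on the velocity.} Taking the gradient of the equation for $\eta$ gives $(-\G+2A)v=4s\nabla\varphi$. Also,
\[
\|\nabla\varphi\|^2=2s\,\E(\varphi|y|^2)=\E(v\cdot y)=\beta+a\cdot b.
\]
So Lemma \ref{lem:key}, applied to $v$, says that $|a|^2\leq4\beta+4a\cdot b-4\|\tilde v\|^2$. Using \eqref{eqn:total}, we obtain
\begin{align}
\|v\|^2-\|y\|^2&\leq-3\|\tilde v\|^2+4\beta-\sigma+4a\cdot b-|b|^2\nonumber\\
&=-3\|\tilde v-\tilde y\|^2+2(s\sigma)'-4(s|b|^2)'+3|b|^2.\label{eqn:speed}
\end{align}
Apart from $3|b|^2$, each term is either non-positive or a derivative. This is why no error accumulates as $s$ passes through many scales.

\emph{Step 3: The relative entropy.} Let $g=w_0-w_s$ and $H(s)=2\E g=\int\psi_s^2\log(\psi_s^2/\psi^2)$, so that $H(0)=0$. By \eqref{eqn:flow} and $\E\varphi=0$, we have $H'=-s^{-1}\E(v\cdot\nabla g)$. The identity \eqref{eqn:gs} also holds for $f=\psi_s/\psi$, because $\nabla\log f$ grows polynomially and $\psi_s$ has Gaussian decay. It gives
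\[
\|\nabla g\|^2=\Q(\psi_s)-\la=\La(0,s)-\la-s^2\|y\|^2.
\]
Therefore
\[
2H'\leq s^{-2}\|\nabla g\|^2+\|v\|^2=\frac{\La(0,s)-\la}{s^2}+\|v\|^2-\|y\|^2.
\]
We insert \eqref{eqn:speed} and integrate over $(0,S)$. Since $2S\sigma(S)\leq n$, and $\int_0^\infty|b|^2\ud s\leq W(0)$ by \eqref{eqn:bary},
\begin{equation}\label{eqn:H}
2H(S)\leq\int_0^S\frac{\La(0,s)-\la}{s^2}\ud s+n+3W(0).
\end{equation}

Among densities with total variance at most $n/(2S)$, the isotropic Gaussian has the largest entropy. Hence $\int\psi_S^2\log\psi_S^2\geq\frac n2\log(S/(\pi e))$. Jensen's inequality for the convex function $w_0$ then gives
\[
2H(S)\geq n\log(S/\pi)-n+4w_0(b(S)).
\]
By \eqref{eqn:large} and \eqref{eqn:bary}, $b(S)\to0$ as $S\to\infty$. Comparing with \eqref{eqn:H} gives $4w_0(0)\leq J(0)+3W(0)+2n$, which is \eqref{eqn:J3}.
\end{proof}

This completes the proof of Proposition \ref{prop:J}.

\section{The Shape Of The Level Sets Of $u(x)$}\label{sec:shape}

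We return to general $\Om$ and $V$ and prove Theorem \ref{thm:shape}. By \eqref{eqn:growth}, the centre $p$ of the box $R$ from Proposition \ref{prop:box} satisfies $|p_k|\leq CL_k$. We may therefore move the origin to $p$ and keep \eqref{eqn:growth}. By Propositions \ref{prop:order} and \ref{prop:box}, we can fix $K=K(n)$ so that, for every $k$,
\begin{equation}\label{eqn:K}
P_k=0\ \text{ on }R,\qquad\la+L_k^{-2}\leq\mu_{k-1}+KL_k^{-2}.
\end{equation}
In particular $d=0$ on $R$. Let $\pi_k$ be the orthogonal projection onto $F_{k-1}^\perp$, and set
\[
p_k(x,s)=\inf_{z\in F_{k-1}^\perp}\big(P_k(z)+s^2|z-\pi_kx|^2\big).
\]

\begin{lem}\label{lem:d}
The function $d_k$ is convex, with $|\nabla d_k|^2\leq P_k$ almost everywhere. For $x\in\Om$,
\[
|x_k|\leq CL_k(1+d_k(x)),\qquad\int_0^\infty p_k(x,s)\frac{\ud s}{s^2}\leq4d_k(x),\qquad p_k(x,s)\leq4s\,d_k(x).
\]
\end{lem}
\begin{proof}{Lemma \ref{lem:d}}
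The gradient bound follows from the triangle inequality and the continuity of $P_k$. By \eqref{eqn:growth}, $P_k\geq L_k^{-2}$ where $|x_k|\geq CL_k$, and this gives the bound on $|x_k|$.

Next,
\[
d_k(x)=\inf\int_0^\infty\tfrac14|\gamma'|^2+P_k(\gamma)\ud\tau,
\]
where the infimum is over Lipschitz paths that start at $\pi_kx$ and are eventually constant in $\{P_k=0\}$. Indeed, the integrand is at least $\sqrt{P_k}\,|\gamma'|$. For the reverse inequality, run a given path at speed $2\sqrt{P_k+\delta}$ and let $\delta\to0$. This functional is convex in $\gamma$, so $d_k$ is convex.

Taking $z=\gamma(\tau)$ with $\tau=1/(4s)$ and applying Hardy's inequality, we get
\[
\int_0^\infty p_k(x,s)\frac{\ud s}{s^2}\leq4\int_0^\infty P_k(\gamma)+\frac{|\gamma(\tau)-\gamma(0)|^2}{16\tau^2}\ud\tau\leq4\int_0^\infty P_k(\gamma)+\tfrac14|\gamma'|^2\ud\tau.
\]
This is the integral bound. The last bound follows from it because $p_k$ is non-decreasing in $s$.
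\end{proof}

Thus the sets $D_t$ are convex and $R\subset D_1\subset CR$. It remains to prove the two inclusions in \eqref{eqn:shape}. The first comes from Agmon's method \cite{Ag}, applied to each of the potentials $V_{k-1}$.

\begin{prop}\label{prop:outer}
For all $t\geq1$ we have $U_t\subset CD_t$. Moreover, $\int x_k^2\psi^2\leq CL_k^2$ for each $k$.
\end{prop}
\begin{proof}{Proposition \ref{prop:outer}}
Let $g=\frac12\min\{d_k,N\}$ with $N>0$. By \eqref{eqn:slice}, $P_ku^2$ is integrable, so $e^gu$ and $e^{2g}u$ lie in the form domain. Testing the eigenvalue equation with $e^{2g}u$ gives $\Q(e^gu)=\int(\la+|\nabla g|^2)e^{2g}u^2$. By \eqref{eqn:slice},
\[
\int\big(V_{k-1}-\la-\tfrac14P_k\big)e^{2g}u^2\leq0.
\]
By \eqref{eqn:K}, the bracket is at least $L_k^{-2}$ where $P_k>0$. Where $P_k=0$, it is at least $-KL_k^{-2}$ and $g=0$. Letting $N\to\infty$, and then applying H\"older's inequality, we obtain
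\begin{equation}\label{eqn:agmon}
\int e^{d_k}u^2\leq(K+1)\int u^2,\qquad\int e^{d/n}u^2\leq(K+1)\int u^2.
\end{equation}
With Lemma \ref{lem:d} this gives $\int x_k^2\psi^2\leq CL_k^2$. Lemma \ref{lem:lc} then shows that $U_1\subset C_1R$.

Let $x\in U_t$. On the set $\frac12(x+U_1)$ we have $u\geq e^{-t}$, and this set has volume at least $c\int u^2$ by Lemma \ref{lem:lc}. So by \eqref{eqn:agmon} there is $y\in U_1$ with $d(\frac12(x+y))\leq Ct$. The point $x/(C_1+2)$ is a convex combination of $\frac12(x+y)$ and $-y/C_1\in R$. Hence $d(x/(C_1+2))\leq Ct$. Since $d$ is convex and $d(0)=0$, we conclude that $x\in CD_t$.
\end{proof}

For the second inclusion we estimate $W$, using cross-sections of a different dimension in each range of $s$.

\begin{prop}\label{prop:inner}
If $t\geq1$ and $x\in D_t$, then $W(x/2)\leq Ct$.
\end{prop}
\begin{proof}{Proposition \ref{prop:inner}}
With the conventions $L_0=0$ and $L_{n+1}=\infty$, the sets
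\[
I_k=\{s>0:L_{k+1}^{-2}\leq ts\leq L_k^{-2}\},\qquad0\leq k\leq n,
\]
cover $(0,\infty)$. Setting $p_{n+1}=0$, we claim that for $s\in I_k$,
\begin{equation}\label{eqn:range}
\La(x/2,s)-\La_*(s)\leq p_{k+1}(x,s)+CL_{k+1}^{-2}+Cs^2t^2L_k^2.
\end{equation}
By Lemma \ref{lem:d} and the definition of $I_k$, each term on the right has integral at most $Ct$ over $I_k$ against $s^{-2}\ud s$. So the claim implies the proposition.

By Lemma \ref{lem:d} and Proposition \ref{prop:order}, $|x_j|\leq CtL_j\leq CtL_k$ for $j\leq k$. For $k=n$, the claim therefore follows from \eqref{eqn:small} and the moment bound in Proposition \ref{prop:outer}.

Let $k<n$ and $x''=\pi_{k+1}x$. Choose $z\in F_k^\perp$ with
\[
P_{k+1}(z)+s^2|z-x''|^2\leq p_{k+1}(x,s)+L_{k+1}^{-2}\leq5ts.
\]
By \eqref{eqn:K} and Proposition \ref{prop:order}, $P_{k+1}$ vanishes on a ball of radius $2cL_{k+1}$ about the origin of $F_k^\perp$. By convexity, on the ball of radius $cL_{k+1}$ about $z/2$ we have
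\[
V_k\leq M:=\mu_k+KL_{k+1}^{-2}+P_{k+1}(z).
\]
Since $P_{k+1}(z)\leq5ts\leq5L_k^{-2}$, Proposition \ref{prop:order} gives $M\leq\mu_{j-1}+CL_j^{-2}$ for $1\leq j\leq k$. So Proposition \ref{prop:test} applies with $G=F_k^\perp$ and $\bar z=z/2$. We use the resulting $f$ as a test function for $\La(x/2,s)$. Since $\int f^2\ud y$ is radial about $z/2$, we get
\[
\La(x/2,s)\leq M+(n-k)s+CL_{k+1}^{-2}+\tfrac14s^2|z-x''|^2+Cs^2\sum_{j\leq k}(L_j^2+x_j^2).
\]
Subtracting the lower bound \eqref{eqn:base} cancels $\mu_k+(n-k)s$ exactly and leaves \eqref{eqn:range}.
\end{proof}

Theorem \ref{thm:point} and Proposition \ref{prop:inner} give $\frac12D_t\subset U_{Ct}$ for $t\geq1$. Together with Proposition \ref{prop:outer}, this proves \eqref{eqn:shape}. Finally, if $u(x_0)=1$, log concavity gives $x_0+C^{-1}(U_{Ct}-x_0)\subset U_t$. So $U_t$ contains a translate of $(2C)^{-1}D_t$, and Theorem \ref{thm:shape} is proved.

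\end{document}
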